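\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\spin}{\mathrm{spin}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Positive scalar curvature with symmetry]{Positive Scalar Curvature with Symmetry and the Injectivity of the Index Map}
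\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Concordance classes of positive scalar curvature metrics on a closed manifold of dimension $\ge5$ form a torsor over a group of Stolz. Index theory bounds this group from below. We prove the corresponding upper bound for metrics with infinite isometry group. On a simply connected spin manifold, the difference of two such metrics has finite order if and only if its index has finite order. On a simply connected non-spin manifold it always has finite order. The symmetries of the two metrics need not be related. We also treat torsion-free fundamental groups with trivial centre, and we obtain actual concordances under further assumptions on the symmetries.
\end{abstract}

\maketitle

\section{Introduction}

There are many ways to show that two metrics of positive scalar curvature (psc) on a closed manifold are not concordant. In high dimensions there are very few ways to show that they are. This paper provides one for metrics with a nonzero Killing field.

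Let $G$ stand for $\spin$ or $\SO$. For a reference space $X$, Stolz \cite{Stolz98} constructed the exact sequence
\begin{equation}\label{ses}
\cdots\to\Omega^G_{n+1}(X)\xrightarrow{j}R^G_{n+1}(X)\xrightarrow{\partial}\Pos^G_n(X)\to\Omega^G_n(X)\to\cdots.
\end{equation}
The group $\Pos^G_n(X)$ consists of closed psc $G$-manifolds over $X$, up to psc bordism. A cycle for $R^G_{n+1}(X)$ is a compact $G$-manifold $W$ over $X$ with a psc metric $h$ on $\partial W$. It represents zero if $(\partial W,h)$ bounds a psc manifold $V$ over $X$ such that $W\cup V$ is null-bordant over $X$. Metrics are always products near the boundary.

Now let $M$ be closed and connected, of dimension $n\ge5$, with fundamental group $\Gamma$. Take $G=\spin$ if $M$ is spin, and $G=\SO$ if $M$ is oriented with non-spin universal cover. By \cite{Stolz98}, two psc metrics on $M$ are concordant exactly when their difference
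\[
i(g_0,g_1)=\big[M\times[0,1],\,g_0\amalg g_1\big]\in R^G_{n+1}(B\Gamma)
\]
vanishes. In the spin case there is the index map $\Ind\colon R^{\spin}_{n+1}(B\Gamma)\to KO_{n+1}(C^*\Gamma)$. The central question of the classification theory, which goes back to Stolz \cite{StolzICM}, is whether this invariant is complete. For trivial $\Gamma$, this asks whether $\Ind$ is injective and whether $R^{\SO}_{n+1}$ vanishes. Both questions are open, even rationally; see \cite{SchickICM}.

The known results are lower bounds. Kreck and Stolz \cite{KS} used the index to separate homogeneous metrics. Botvinnik, Ebert and Randal-Williams \cite{BERW,ERW} proved surjectivity theorems for the index difference. Schick and Zenobi \cite{SZ} produced lattices of non-bordant metrics from the homology of $B\Gamma$, assuming the rational strong Novikov conjecture. The recent vanishing theorems \cite{OAI,Ahat} show that $ko_{n+1}(B\Gamma)\otimes\QQ$, respectively $H_{n+1}(B\Gamma;\QQ)$, injects into $R^G_{n+1}(B\Gamma)\otimes\QQ$ for every $\Gamma$. None of these results limits what else this group may contain.

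We show that metrics with continuous symmetry contribute nothing else. All circle actions in this paper are assumed to be effective on every component. Call a cycle $(M,u\colon M\to X,g)$ \emph{symmetric} if some circle action on $M$ preserves $g$ and $u$. Let $\Sym^G_n(X)\subset\Pos^G_n(X)\otimes\QQ$ be the span of the symmetric cycles. Let $I\subset\Omega^G_*\otimes\QQ$ be the kernel of the $\hat A$-genus if $G=\spin$, and the ideal of elements of positive degree if $G=\SO$.

\begin{Theorem}\label{bordism}
For every CW-complex $X$, the forgetful map
\[
\Sym^G_*(X)\to\Omega^G_*(X)\otimes\QQ
\]
is injective. Its image is $I\cdot(\Omega^G_*(X)\otimes\QQ)$.
\end{Theorem}

Thus any bordism between symmetric psc manifolds can be replaced, after taking a multiple, by a psc bordism. The given bordism need not carry an action. For metrics on a fixed manifold we obtain the following.

\begin{Theorem}\label{rational}
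Let $M$ be as above, and let $\Gamma$ be torsion-free with trivial centre, for instance trivial. Let $g_0,g_1$ be psc metrics on $M$, each with infinite isometry group.
\begin{enumerate}
\item If $M$ is spin, then $i(g_0,g_1)$ lies rationally in the image of $ko_{n+1}(B\Gamma)\otimes\QQ$. If the rational strong Novikov conjecture holds for $\Gamma$, then $i(g_0,g_1)$ has finite order if and only if $\Ind(i(g_0,g_1))$ has finite order.
\item If $M$ is oriented with non-spin universal cover, then $i(g_0,g_1)$ lies rationally in the image of $H_{n+1}(B\Gamma;\QQ)$. In particular, it has finite order if $M$ is simply connected.
\end{enumerate}
\end{Theorem}

This applies to all homogeneous, cohomogeneity one and Sasakian psc metrics on such manifolds. In two situations we can also control the torsion. A circle action on a connected spin manifold is \emph{even} if it lifts to the spin structure, and \emph{odd} otherwise. At a fixed point, its parity is that of the sum of the weights.

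\begin{Theorem}\label{exact}
Let $g_0,g_1$ be psc metrics on a closed simply connected manifold $M$ of dimension $\ge5$. If $M$ is spin, assume that the actions below are odd.
\begin{enumerate}
\item If one circle action preserves both metrics, then they are concordant.
\item Suppose that each metric is invariant under some circle action which has no fixed points and preserves a stable complex structure. If $M$ is not spin, the metrics are concordant. If $M$ is spin, they are concordant if and only if $\Ind(i(g_0,g_1))=0$.
\end{enumerate}
\end{Theorem}

To our knowledge these are the first results on the completeness of the index for a general class of metrics in all dimensions $\ge5$. They do not answer Stolz's question for arbitrary metrics; Corollary~\ref{splitting} says what remains.

The closest earlier work concerns the \emph{existence} of invariant psc metrics. We use B\'erard-Bergery's observations \cite{BB} that positive scalar curvature survives equivariant surgery and passes to free circle quotients. We also use the bordisms of Conner--Floyd \cite{CF} and Ossa \cite{Ossa}, and the generators of equivariant bordism that Wiemeler \cite{Wiemeler} found for his existence theorems. The new ingredients are a vanishing theorem for Stolz's groups, in the spirit of Atiyah--Hirzebruch \cite{AH}, and a computation of the relations among psc projective bundles. In the oriented case that computation is modelled on Lazard's lemma on formal group laws; compare \cite{LP}.

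The sections have the following contents.
\begin{itemize}
\item Section~\ref{2} turns equivariant bordisms into psc bordisms.
\item Section~\ref{3} removes the dependence on the action and proves Theorem~\ref{bordism}.
\item Section~\ref{4} deduces Theorems~\ref{rational} and~\ref{exact} and gives examples.
\end{itemize}

\section{Mapping equivariant bordism to psc bordism}\label{2}

It is convenient to use Perelman's weighted scalar curvature
\[
\sigma(g,f)=\scal_g+2\Delta f-|df|^2,\qquad\Delta=\operatorname{div}\operatorname{grad}.
\]
We call the pair $(g,f)$ \emph{positive} if $\sigma(g,f)>0$. We need three standard facts.

First, in dimension $d\ge2$ the scalar curvature of $e^{-2f/(d-1)}g$ is a positive multiple of $\sigma(g,f)+|df|^2/(d-1)$. So a positive pair yields a psc metric, which equals $g$ wherever $f=0$.

Second, a path of positive pairs on a closed manifold, traversed slowly, gives a positive pair on a cylinder.

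Third, consider an invariant metric $g=\bar g+\ell^2(d\theta+A)^2$ for a free circle action, and an invariant function $f$. O'Neill's formula gives
\begin{equation}\label{oneill}
\sigma(g,f)=\sigma(\bar g,f-\log\ell)-|d\log\ell|^2-\tfrac14\ell^2|dA|^2.
\end{equation}
In particular, the quotient of an invariant psc metric carries the positive pair $(\bar g,-\log\ell)$.

Let $g$ be a psc metric on $V$ that is invariant under an arbitrary circle action. Apply the last remark to the diagonal action on $V\times S^1_\rho$, where $S^1_\rho$ has radius $\rho$. We get positive pairs $(g_\rho,f_\rho)$ on $V$, the Cheeger deformation of $g$. After adding a constant to $f_\rho$, they converge to $(g,0)$ as $\rho\to\infty$. Where the action is free,
\begin{equation}\label{cheeger}
g_\rho=\bar g+\ell_\rho^2(d\theta+A)^2,\qquad\ell_\rho^{-2}=\ell^{-2}+\rho^{-2},\qquad f_\rho=\log(\ell_\rho/\ell).
\end{equation}
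By the first two facts, a positive pair with boundary value $(h_\rho,f_\rho)$ can be turned into a psc metric with boundary value $h$.

\begin{Lemma}\label{drill}
Let a compact Lie group act on a compact manifold $Z$. Let $V\subset\partial Z$ be a compact invariant submanifold of codimension zero with an invariant psc metric. Let $N\subset Z$ be a compact invariant neat submanifold of codimension $c\ge3$, with $\partial N$ in the interior of $V$. Remove an open tubular neighbourhood $U$ of $N$. Then $V'=(V\setminus U)\cup S(N)$, where $S(N)$ is the normal sphere bundle, has an invariant psc metric that agrees with the given one near $\partial V$.
\end{Lemma}

\begin{proof}
Extend the metric to any invariant metric on $Z$ such that the metric and $N$ are products near $V$. The tube $S_r(N)$ of radius $r$ has scalar curvature $(c-1)(c-2)r^{-2}+O(r^{-1})$. So it is psc for small $r$, and it is a product near its boundary $S_r(\partial N)$.

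The bending construction of Gromov and Lawson \cite{GL} (see \cite{EF} for details) gives a psc metric on $V\setminus U$ that ends in the cylinder over $S_r(\partial N)$, with $r$ as small as we wish. This metric is induced on a hypersurface of $V\times\RR$ defined in terms of the distance from $\partial N$, so it is invariant. Glue the two pieces.
\end{proof}

We call this operation \emph{drilling out} $N$. It needs no curvature condition in the interior of $Z$, so it can be repeated after smoothing the corner.

\begin{Theorem}\label{vanishing}
Let $(W,u,h)$ be a cycle for $R^G_{n+1}(X)$, and let a circle act on $W$ preserving $u$ and $h$. Then $2[W,u,h]=0$. If $G=\SO$, or if the action is odd on every component, then $[W,u,h]=0$.
\end{Theorem}

\begin{proof}
For a nontrivial subgroup $C\subset S^1$, the fixed set $W^C$ has codimension $\ge2$, because the action is effective and preserves orientation. All manifolds constructed below inherit a map to $X$, because $u$ is constant on orbits.

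\textbf{Oriented manifolds and odd actions.} Let $D$ be a disk with a rotationally symmetric metric of nonnegative curvature and boundary $S^1_\rho$. Let the circle act diagonally on $Z=W\times D$, and give $V=\partial W\times D$ the product psc metric. The non-free points lie in the submanifolds $W^C\times\{0\}$, which have codimension $\ge4$.

Drill out the fixed set of a maximal isotropy group, and repeat. Each step removes an isotropy group and creates no new ones. After finitely many steps we have a free circle manifold $Z'$ with
\[
\partial Z'=(W\times\partial D)\cup V',
\]
where $V'$ has an invariant psc metric. The quotient $Z'/S^1$ is a null-bordism of $W\cup V'/S^1$. By \eqref{oneill}, $V'/S^1$ carries a positive pair with boundary value $(h_\rho,f_\rho)$. Hence $[W,u,h]=0$ in the oriented group.

If $W$ is spin and the action is odd, then the diagonal action is even. So $Z'/S^1$ is spin, and it induces the given spin structure on $W$.

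\textbf{Arbitrary actions.} Let $S^1\times\ZZ/2$ act on $Z=W\times[-1,1]$, with $\ZZ/2$ reflecting the interval. Put $V=\partial W\times[-1,1]$. The fixed sets $W^C\times\{0\}$ of the subgroups $C\times\ZZ/2$ with $C\ne1$ have codimension $\ge3$. Drill them out, again starting with maximal isotropy.

The circle now acts freely on the mirror, that is, on the fixed hypersurface of $\ZZ/2$. Choose an equivariant map from the mirror to $\CC$, of weight one, which is transverse to $0$, also along the boundary. Its zero set has codimension $3$ in $Z$. Drill it out as well, and call the result $(Z',V')$. The argument of our map identifies the mirror $Q\subset Z'$ equivariantly with $S^1\times Q_0$.

Near the closed hypersurface $\partial Q\subset V'$ the action is free, and the normal exponential map extends the coordinate $\theta$. Pass to the pair $(g_\rho,f_\rho)$ on $V'$. By \eqref{oneill} and \eqref{cheeger}, near $\partial Q$ we have
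\[
\sigma(g_\rho,f_\rho)=\sigma(\bar g,-\log\ell)+O(\rho^2)\qquad(\rho\to0).
\]
The first term is positive and does not involve the connection form $A$. Multiply $A$ by a fixed $\ZZ/2$-invariant cutoff function that vanishes near $\partial Q$ and equals $1$ outside a slightly larger neighbourhood. For small $\rho$ the pair stays positive. Near $\partial Q$ it is now invariant under both $\ZZ/2$ and $r\colon\theta\mapsto-\theta$.

Cut $Z'$ along $Q$, take two copies of the upper half with the same orientation, and glue them by $r\colon Q\to Q$. The map $r$ reverses orientation. It also takes the spin structure of $Q$ to its opposite, because a reflection does so for both spin structures of the circle. We therefore obtain a $G$-manifold.

Its boundary is the union of $W\amalg W$ with two halves of $V'$ glued by $r$. On the latter the positive pairs fit together smoothly, with boundary value two copies of $(h_\rho,f_\rho)$. Hence $2[W,u,h]=0$.
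\end{proof}

\section{Bordism classes of symmetric metrics}\label{3}

In this section all bordism groups are tensored with $\QQ$, and $\Omega=\Omega^G_*\otimes\QQ$. Let $\cA_*(X)$ be the bordism group of closed $G$-manifolds with a circle action and an invariant map to $X$. Let $\cB_*(X)\subset\cA_*(X)$ be spanned by those which have an invariant psc metric. By Theorem~\ref{vanishing}, choosing such a metric gives a well-defined $\Omega$-linear surjection
\[
\Psi\colon\cB_*(X)\to\Sym^G_*(X).
\]
Two actions that preserve the same psc metric have the same image under $\Psi$. This will be our source of relations. We omit $X$ when it is a point.

A \emph{generalized Bott manifold} is the top of a tower which starts at a point and in which each stage is the projectivization of a sum of complex line bundles over the previous stage. It carries a natural action of a torus of half its dimension. An action is \emph{semi-free} if it is free away from its fixed points.

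\begin{Theorem}[Wiemeler \cite{Wiemeler}]\label{generators}
For $G=\SO$ and $G=\spin$, the $\Omega$-module $\cA_*$ is generated by semi-free manifolds and by generalized Bott manifolds on which the circle acts through the natural torus.
\end{Theorem}

This holds already after inverting $2$. In the spin case $\cA_*$ is the direct sum of an even and an odd part, and the statement applies to each.

A \emph{fixed datum of rank $c$} is a closed manifold $F$ with a complex vector bundle $\nu$ of rank $c$ and a $G$-structure on the total space. The fixed components of a semi-free action, with their normal bundles, are of this kind. In the spin case, $c$ has the parity of the action. The bordism group of fixed data of rank $c$ is a free $\Omega$-module with indecomposable quotient $H_*(BU(c);\QQ)$. So a functional on it that kills decomposables is given by a symmetric polynomial in the Chern roots of $\nu$.

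For a semi-free manifold, a null-bordism of the fixed data gives a bordism to a free manifold, by attaching the disk bundle. We write $M^-$ for $M$ with the inverse action.

\begin{Lemma}\label{semifree}
\leavevmode
\begin{enumerate}
\item A semi-free manifold which is oriented, or spin with odd action, is equivariantly bordant to the union of the bundles $\pm\PP(\nu\oplus\CC)$ over its fixed components.
\item A spin manifold with a free even action and quotient $B$ is bordant to $S^1\times B$, by a semi-free bordism whose fixed set has codimension $4$.
\item In even dimensions, the class in $\cA_*$ of a semi-free manifold is determined by its fixed data.
\item If $4\nmid n$, then $[M]+[M^-]=0$ for every $[M]\in\cA_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Remove a neighbourhood of the fixed set from $M\times D$ and divide by the diagonal action. The action on the first factor descends to this bordism.

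(2) Write the manifold as the circle bundle of $L\to B$, and choose a section $t$ of $L$ transverse to zero. The bordism is
\[
\big\{(v,w)\in L\oplus\CC:\ wv=t,\ -1\le|v|^2-|w|^2\le1\big\},\qquad z\cdot(v,w)=(zv,z^{-1}w).
\]
Its quotient is $B\times[-1,1]$. The spin structure pulled back from the quotient extends over the fixed set, which has codimension $4$.

(3) By (1) and (2), a free manifold bounds or is bordant to $S^1\times B$. Here $B$ has odd dimension, so it bounds rationally.

(4) We check the generators in Theorem~\ref{generators}; recall that $\Omega$ lives in degrees divisible by $4$. Complex conjugation identifies the inverse of a Bott manifold $M$ of dimension $2m$ with $(-1)^mM$.

Now let $M$ be semi-free. If $n$ is even, inverting the action conjugates each $\nu$ and changes the orientation of $F$ by $(-1)^c$. This multiplies all characteristic numbers of the fixed data by $(-1)^{n/2}$, and (3) applies. If $n$ is odd, the fixed data bound rationally. So $[M]$ is a multiple of some $[S^1\times B]$, and $(S^1\times B)^-=-(S^1\times B)$.
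\end{proof}

We turn to projective bundles. Let $E\to B$ be a complex vector bundle of rank $r\ge2$, with a $G$-structure on $\PP(E)$. In the spin case $r$ is even. A connection metric with small Fubini--Study fibres defines a class $\langle E\rangle\in\Pos^G_*$, which depends only on the bordism class of $E$. The metric can be chosen invariant under any circle action on $E$, so $\Psi[\PP(E)]=\langle E\rangle$ for every such action.

Every $E$ is rationally bordant to a combination of sums of line bundles, hence $\langle E\rangle\in\Sym^G_*$. If $r=2$ then $\langle E\rangle=0$, since $\PP(E)$ bounds a bundle of psc $3$-disks.

If $E=L_1\oplus\dots\oplus L_r$ and $x_i=c_1(L_i)$, then integration over the fibres of $\PP(E)$ is given by
\begin{equation}\label{gysin}
q\longmapsto\sum_i\frac{q|_{\PP(L_i)}}{\prod_{j\ne i}(x_j-x_i)}.
\end{equation}

Recall that $\Omega$ is a polynomial ring on any sequence of manifolds $y_k$ of dimension $4k$ with nonzero Milnor number $s_k$. Take $E=L\oplus\CC^{r-1}$ over $(S^2)^{2k-r+1}$, where $L$ has degree $2$ on each factor. By \eqref{gysin}, $s_k(\PP(E))$ is a nonzero multiple of
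\[
(r-1)-(-1)^r\binom{2k-1}{r-2}.
\]
This is nonzero for $r=3$, $k\ge1$, and for $r=4$, $k\ge3$. If $G=\SO$, let $y_k$ be this bundle with $r=3$. If $G=\spin$, let $y_1$ be a K3 surface, let $y_2=\mathbb H\PP^2$, and let $y_k$ be the bundle with $r=4$ for $k\ge3$.

Apart from the K3 surface, each $y_k$ has a psc metric invariant under a circle action, which we fix. These $y_k$ generate the ideal $I$.

Call a functional $\delta\colon\cA_{4k}\to\QQ$ \emph{admissible} if it vanishes on $\ker\Psi$ and on $\Omega_{>0}\cdot\cA_*$. The Milnor number $s_k$ is an example.

\begin{Proposition}\label{key}
An admissible functional on $\cA_{4k}$ which vanishes on $y_k$ is zero. If $G=\spin$ and $k=1$, every admissible functional is zero.
\end{Proposition}

For the spin case we need an elementary lemma. We call a polynomial \emph{translation invariant} if it is unchanged when the same quantity is added to all variables.

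\begin{Lemma}\label{poly}
Let $d\ge1$. Consider the symmetric, translation invariant, homogeneous polynomials $p(x_1,\dots,x_4)$ of degree $d$ such that $(x_1-x_2)(x_3-x_4)p$ contains no monomial divisible by $x_1x_2x_3x_4$. They form a space of dimension at most one.
\end{Lemma}

\begin{proof}
Let $m(a)$ be the coefficient of $x^a$ in $p$, and let $b\in\mathbb N^4$ have $|b|=d-1$. The condition on monomials says that $m(b+e_1)-m(b+e_2)$ does not change when a unit is moved between $b_3$ and $b_4$. So it is a function $D(b_1,b_2)$. By symmetry, $m(b+e_i)-m(b+e_j)=D(b_i,b_j)$ for all $i\ne j$. Taking $b_3=0$ gives $D(i,j)=D(i,0)-D(j,0)$.

Choose $\mu$ on $\{0,\dots,d\}$ with $\mu(j+1)-\mu(j)=D(j,0)$. Then $m(a)-\sum_i\mu(a_i)$ is unchanged by moving units between the entries of $a$, so it is constant. After adding a constant to $\mu$, we have $m(a)=\sum_i\mu(a_i)$.

Translation invariance means that $\sum_i(b_i+1)m(b+e_i)=0$ for all $b$. This reads $\sum_i\psi(b_i)=0$, where
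\[
\psi(j)=(d+3)\mu(j)+(j+1)\big(\mu(j+1)-\mu(j)\big).
\]
Moving units between the $b_i$ shows that $\psi$ is affine, hence a multiple of $4j-d+1$. This multiple and $\mu(0)$ determine $\mu$. So the possible $\mu$ form a space of dimension at most two. It contains the nonzero function $\mu(j)=4j-d$, which gives $p=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\delta$ be admissible. On $\cB_{4k}$ it factors through $\Psi$. Since it kills decomposables, there are symmetric homogeneous polynomials $d_r$ of degree $2k-r+1$ such that
\[
\delta\langle E\rangle=\big\langle d_r(x_1,\dots,x_r),[B]\big\rangle
\]
for all $E\to B$ of rank $r$, where the $x_i$ are the Chern roots. They are translation invariant because $\PP(E\otimes L)=\PP(E)$. Also $d_2=0$. We write $x_{ij}=x_i-x_j$.

\textbf{Reduction of the rank.} Let $E=E_1\oplus E_2$, and let the circle act by scalars on $E_2$. The action on $\PP(E)$ is semi-free, with fixed data of ranks $\rk E_2$ and $\rk E_1$. Lemma~\ref{semifree}(1) expresses $\langle E\rangle$ through bundles of ranks $\rk E_2+1$ and $\rk E_1+1$.

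If $G=\SO$ and $r\ge4$, take $\rk E_2=2$. If $G=\spin$ and $r\ge6$, take $\rk E_2=3$, so that the action is odd. By induction, all $d_r$ vanish as soon as $d_3=0$, respectively $d_4=0$.

\textbf{The oriented case.} Let $E$ be a sum of four line bundles, and consider the bundle of flags (line $\subset$ plane) in $E$. It is a projective bundle of rank $2$ over the bundle of planes. It is also a projective bundle of rank $3$ over $\PP(E)$. One circle action is compatible with both descriptions, so the two psc classes agree, and the first is zero. By \eqref{gysin},
\[
\sum_{i=1}^4\frac{d_3(x_1,\dots,\widehat{x_i},\dots,x_4)}{\prod_{j\ne i}(x_j-x_i)}=0.
\]
For $c=x_{12}x_{23}x_{13}\,d_3$ this is the cocycle identity
\[
c(x_1,x_2,x_3)=c(x_1,x_2,x_4)-c(x_1,x_3,x_4)+c(x_2,x_3,x_4).
\]
Hence $\partial_1\partial_2\partial_3c=0$. As $c$ is a polynomial in $u=x_{12}$ and $v=x_{23}$, it is a combination of $u^{2k+1}$, $v^{2k+1}$ and $(u+v)^{2k+1}$. It vanishes for $u=0$ and for $v=0$, so it is a multiple of $(u+v)^{2k+1}-u^{2k+1}-v^{2k+1}$.

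Thus $d_3$ lies in a one-dimensional space that does not depend on $\delta$. The polynomial belonging to $s_k$ spans this space and is nonzero on $y_k$. So $\delta(y_k)=0$ forces $d_3=0$. Then $\delta$ kills all projective bundles, and $\delta=0$ by Theorem~\ref{generators} and Lemma~\ref{semifree}(1).

From now on $G=\spin$.

\textbf{Fixed sets of codimension four.} Let $\cM$ be the bordism group of fixed data of rank $2$. Define $\partial\colon\cM\to\Omega^{\spin}_*(BS^1)$ by sending $(F,\nu)$ to the circle bundle $S(\nu)\to\PP(\nu)$. Its image is the kernel of $\Omega^{\spin}_*(BS^1)\to\Omega$. Indeed, $\PP(\nu)$ bounds, and Lemma~\ref{semifree}(2) gives the other inclusion.

That kernel is a free $\Omega$-module, so $\ker\partial$ is a direct summand of $\cM$. The elements of $\ker\partial$ are the fixed data of closed manifolds. By Lemma~\ref{semifree}(3) we get an $\Omega$-linear map $\ker\partial\to\cA_*$. Compose $\delta$ with this map and with a projection $\cM\to\ker\partial$. The result kills decomposables, so it is given by a symmetric polynomial $\varphi(x,y)$ of degree $2k-2$. Therefore
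\begin{equation}\label{local}
\delta(M)=\sum_F\big\langle\varphi(\nu),[F]\big\rangle
\end{equation}
for all semi-free $M$ whose fixed components have codimension $4$.

Apply this to $\PP(L_1\oplus\dots\oplus L_4)$, with the circle acting by scalars on $L_3\oplus L_4$. Put $\Phi(x,y)=(x-y)\varphi(x,y)$. The normal bundle of $\PP(L_3\oplus L_4)$ has weight $-1$ and must be conjugated. Formula \eqref{gysin} then gives
\begin{equation}\label{functional}
x_{21}x_{34}\,d_4=\Phi(x_{31},x_{41})-\Phi(x_{32},x_{42})-\Phi(x_{31},x_{32})+\Phi(x_{41},x_{42}).
\end{equation}
Each term on the right omits one variable, so Lemma~\ref{poly} applies to $d_4$.

For $k\ge3$, comparison with $s_k$ shows as before that $\delta(y_k)=0$ forces $d_4=0$. For $k=1$ the degree of $d_4$ is negative. For $k=2$ it is one, and a symmetric translation invariant linear form is zero.

So $\delta$ kills all projective bundles. By Theorem~\ref{generators} and Lemma~\ref{semifree}(1), it kills all manifolds with odd action. It remains to treat even semi-free actions.

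\textbf{Fixed sets of higher codimension.} Let $c\ge4$ be even. We use two families of spin projective bundles with semi-free actions.
\begin{enumerate}
\item[(a)] $\PP(E\oplus L_1\oplus L_2)\to B$, where $\rk E=c$ and the circle acts by scalars on $E$.
\item[(b)] $\PP\big((E'\otimes TS^2)\oplus\CC\big)\to B\times S^2$, where $E'\to B$ has rank $c-1$ and the circle acts by the rotation of $S^2$ and its differential.
\end{enumerate}
In both families all fixed data have rank $c$ or $2$. We claim that their parts of rank $c$ span all fixed data of rank $c$ in total dimensions divisible by $4$.

The families are closed under products with closed manifolds, so we may argue modulo decomposables. Let $q$ be a symmetric polynomial in $c$ variables, of the even degree $2k-c$, that annihilates these parts. Family (a) contributes $\PP(L_1\oplus L_2)$, and \eqref{gysin} shows that $q$ is translation invariant. Family (b) contributes two copies of $B$, with normal bundles $\CC\oplus E'$ and its conjugate. They have the same orientation because $c$ is even. So
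\[
0=q(0,x')+q(0,-x')=2q(0,x').
\]
Hence $q=0$, which proves the claim.

By Lemma~\ref{semifree}(3), every even semi-free class of dimension $4k$ is therefore a sum of projective bundles and a class coming from $\ker\partial$. So it suffices to show that \eqref{local} vanishes.

\textbf{The last coefficient.} If $k=1$, then $\Phi$ is a multiple of $x-y$. If $k\ge2$, apply $\partial_1\partial_2$ to \eqref{functional}, whose left side is now zero. We find that $\Phi_{xy}(x,y)$ depends only on $x-y$. Since $\Phi$ is antisymmetric, in both cases
\[
\Phi=\lambda(x-y)^{2k-1}+\lambda'\big(x^{2k-1}-y^{2k-1}\big),
\]
where we take $\lambda=0$ if $k=1$. By \eqref{gysin}, the second summand contributes to \eqref{local} a multiple of the Chern number $c_1^{2k-1}$ of $\partial(\sum_F(F,\nu))$, which is zero. It remains to prove $\lambda=0$ for $k\ge2$.

Let $L$ be the line bundle of degree one on each factor of $(S^2)^{2k-4}$. Let $H$ be the $\mathbb H\PP^2$-bundle associated with $L^{a_1}\oplus L^{a_2}\oplus L^{a_3}$ via $U(3)\subset Sp(3)$. It is spin. The centre of $U(3)$, divided by $\pm1$, acts semi-freely on $H$, and the fixed set is the corresponding $\CC\PP^2$-bundle. Along the $i$th section the normal bundle has Chern roots $x_i+x_j$ and $x_i+x_l$, where $\{i,j,l\}=\{1,2,3\}$. By \eqref{gysin} and \eqref{local},
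\[
\delta(H)=\pm\lambda\Big\langle\frac{(u+v)^{2k-1}-u^{2k-1}-v^{2k-1}}{uv(u+v)},\big[(S^2)^{2k-4}\big]\Big\rangle,\qquad u=x_{12},\ v=x_{23}.
\]
For suitable integers $a_i$ the bracket is nonzero.

If $k=2$, then $H=y_2$ and $\delta(H)=0$ by assumption. If $k\ge3$, lift the rotation of the first factor $S^2$ to $L$ so that it acts trivially over one pole. The induced action on $H$ has a fixed component of codimension $2$, so it is odd. It commutes with the first action, and both preserve a connection metric with small fibres. Since $\delta$ kills odd actions and $\ker\Psi$, again $\delta(H)=0$. So $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bordism}]
By Proposition~\ref{key}, $\cA_{4k}$ is spanned by $\ker\Psi$, the decomposables, and $y_k$ (which is omitted if it is the K3 surface). Induction on $k$ shows that $\cA_{4*}=\cB_{4*}$, and that $S=\Psi(\cA_{4*})$ is generated over $\Omega$ by the classes $\tilde y_k=\Psi(y_k)$.

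On $y_j\times y_k$, the metrics obtained by shrinking either factor are joined by a path of psc product metrics. Hence
\[
y_j\cdot\tilde y_k=y_k\cdot\tilde y_j.
\]
The generators of $I$ form a regular sequence, so these are all the relations among them. Therefore the forgetful map $S\to I$ is an isomorphism.

Now consider a general $X$. The functor $\cA_*(X)$ is a homology theory, by the usual argument with regular level sets, applied to invariant functions. Also $\Omega^G_*(X)$ is a free $\Omega$-module. So the product map
\[
\cA_*\otimes_\Omega\Omega^G_*(X)\to\cA_*(X)
\]
is a transformation of homology theories. It is an isomorphism for a point, hence for every $X$.

Let $(M,u,g)$ be symmetric. The metric is also invariant under the inverse action, so $2[M,u,g]=\Psi([M]+[M^-])$. By Lemma~\ref{semifree}(4), the class $[M]+[M^-]$ lies in $\cA_{4*}\otimes_\Omega\Omega^G_*(X)$. Thus the first map in
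\[
I\otimes_\Omega\Omega^G_*(X)\cong S\otimes_\Omega\Omega^G_*(X)\to\Sym^G_*(X)\to\Omega^G_*(X)
\]
is onto. The composite is injective, by freeness, and its image is $I\cdot\Omega^G_*(X)$. The theorem follows.
\end{proof}

\section{Concordance classes}\label{4}

We return to integral bordism groups.

\begin{proof}[Proof of Theorem~\ref{rational}]
Each isometry group is a compact Lie group of positive dimension, so it contains a circle. The orbits of this circle represent a central element of $\Gamma$, which is trivial. Hence the action lifts to $\widetilde M$ and commutes with $\Gamma$. The induced action of $\Gamma$ on $\widetilde M/S^1$ is proper, and it is free because $\Gamma$ is torsion-free. So the classifying map of $M$ factors up to homotopy through $M/S^1$.

Both metrics therefore define classes in $\Sym^G_n(B\Gamma)$, with the same image in $\Omega^G_n(B\Gamma)\otimes\QQ$. By Theorem~\ref{bordism}, $\partial\,i(g_0,g_1)$ has finite order. By \eqref{ses}, $i(g_0,g_1)$ lies rationally in the image of $j$.

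The map $j$ kills the multiples of $I$, since they are represented by psc manifolds. The quotient of $\Omega^G_*(B\Gamma)\otimes\QQ$ by these multiples is $ko_*(B\Gamma)\otimes\QQ$ in the spin case and $H_*(B\Gamma;\QQ)$ in the oriented case.

In the spin case, $\Ind\circ j$ is induced by the assembly map, restricted to $ko_*(B\Gamma)\otimes\QQ\subset KO_*(B\Gamma)\otimes\QQ$. The rational strong Novikov conjecture says that the assembly map is rationally injective. This gives the remaining assertion.
\end{proof}

For Theorem~\ref{exact} we use Ossa's argument \cite{Ossa}, keeping track of spin structures.

\begin{Lemma}\label{ossa}
Let a circle act on a closed oriented manifold $M$ without fixed points, preserving a stable complex structure. Then $M$ bounds equivariantly. If $M$ is spin and the action is odd, then $M$ bounds a spin manifold with odd action.
\end{Lemma}

\begin{proof}
Let $m$ be the largest order of an isotropy group. If $m=1$, then $M$ bounds the associated disk bundle. The spin structure extends over it when the action is odd.

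Let $m\ge2$, and let $N$ be a component of $M^{\ZZ/m}$. Then $N$ is the circle bundle of a line bundle $L\to B=N/S^1$ on which the circle acts with weight $m$. The normal bundle splits into complex eigenbundles, $\nu=\bigoplus_{0<a<m}\nu_a$. For either choice of $w_a\in\{a,a-m\}$, the bundle $\nu_a$ is the pullback of a bundle $E_a\to B$ on which the circle acts with weight $w_a$.

Put $E=L\oplus\bigoplus_aE_a$. A tubular neighbourhood of $N$ in the sphere bundle $S(E)$ is equivariantly diffeomorphic to one in $M$. Glue the disk bundle $D(E)$ to $M\times[0,1]$ along these neighbourhoods. The stable complex structure of $N$ descends to $B$, so that of $M$ extends over $D(E)$.

We obtain a bordism from $M$ to a manifold without fixed points. The component $N$ has been removed, and the new points have isotropy of order at most $\max|w_a|<m$. Induction finishes the oriented case.

In the spin case we must extend the spin structure over $D(E)$. Let $\rho_L$ and $\rho_a$ be the circle actions on $\nu$ given by scalar multiplication on $L$ and on $E_a$. The spin structure extends over the codimension two subbundle $\bigoplus E_a$ exactly when $\rho_L$ is odd.

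Parity is additive for commuting actions, and $\rho_a$ has the parity of $\rk E_a$. The given action $m\rho_L+\sum_aw_a\rho_a$ is odd. So if $\rho_L$ is even, some $E_a$ has odd rank. Making the other choice for that $w_a$ replaces $\rho_L$ by $\rho_L\pm\rho_a$, which is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
For (1), apply Theorem~\ref{vanishing} to $M\times[0,1]$.

For (2), Lemma~\ref{ossa} and Theorem~\ref{vanishing} show that both $(M,g_0)$ and $(M,g_1)$ vanish in $\Pos^G_n$. So $i(g_0,g_1)=j(z)$ for some $z\in\Omega^G_{n+1}$.

Every oriented bordism class of positive dimension contains a psc manifold \cite{GL}, so $j(z)=0$ if $G=\SO$. A spin bordism class of dimension $\ge5$ contains a psc manifold if and only if its $\alpha$-invariant vanishes \cite{Stolz92}. Since $\alpha(z)=\Ind(j(z))$, this proves the spin case.
\end{proof}

For the trivial group, the image of $\Pos^G_*\otimes\QQ$ in $\Omega^G_*\otimes\QQ$ is $I$. So Theorem~\ref{bordism} and \eqref{ses} give the following.

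\begin{Corollary}\label{splitting}
There is a canonical splitting
\[
\Pos^G_n\otimes\QQ=\Sym^G_n\oplus K^G_n,
\]
where $K^{\spin}_n$ is the rational kernel of $\Ind\colon R^{\spin}_{n+1}\to KO_{n+1}$ and $K^{\SO}_n=R^{\SO}_{n+1}\otimes\QQ$. Thus Stolz's question for the trivial group has a positive answer rationally in dimension $n$ if and only if every closed psc $G$-manifold of dimension $n$ has a nonzero multiple that is psc bordant to a symmetric one.
\end{Corollary}

\begin{Example}
For a Sasakian metric, the closure of the Reeb flow contains a circle that acts without fixed points and preserves the complex structure on $TM\oplus\RR$. By Theorem~\ref{exact}, any two Sasakian psc metrics on a closed simply connected non-spin manifold of dimension $\ge5$ are concordant.

Theorem~\ref{rational} applies to the Sasaki--Einstein metrics on spheres of \cite{BGK}. On $S^{4k+1}$ their difference from the round metric has finite order. On $S^{4k+3}$ it has finite order exactly when its index vanishes.
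\end{Example}

\begin{Example}
Let $M$ be a simply connected spin manifold of dimension $4k-1\ge7$. Kreck and Stolz \cite{KS} found examples where the index difference separates homogeneous psc metrics, so the index cannot be omitted from Theorem~\ref{rational}. That theorem shows that any homomorphism $R^{\spin}_{4k}\to\QQ$ which vanishes on closed manifolds also vanishes on the difference of any two metrics with infinite isometry group. On such differences, every rational invariant is therefore a multiple of the index.
\end{Example}

\begin{Remark}
The invariance of the reference map in Theorem~\ref{bordism} is necessary. A round lens space has a circle symmetry and bounds rationally over $B\ZZ/p$. For suitable lens spaces, however, the $\rho$-invariant shows that the class in $\Pos^{\spin}_n(B\ZZ/p)$ has infinite order.
\end{Remark}

\end{document}
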